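\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\Z}{\mathbb{Z}}

\title{Maximin Fairness with Mixed Goods: One Third in Cake Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share (MMS) fairness for $n$ additive agents who divide indivisible goods together with a cake $C$.
Bei, Liu, Lu and Wang proved that an exact MMS allocation exists if each agent values the cake at $n-1$ times her maximin share or more.
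We show that $n/3$ times the share suffices, and that $n/3-O(n^{2/3})$ times the share does not.
The constant $1/3$ is also a computational threshold: from $1/3$ upward an exact MMS allocation can be found in polynomial time, while at any smaller constant the problem is NP-hard.
The positive result is a case of a guarantee that holds in every instance and for each agent separately: agent $i$ can be given a bundle worth at least $\min\{\MMS_i,\frac34(\MMS_i+u_i(C)/n)\}$.
This guarantee comes with a fully polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}
Fair division asks how a collection of resources should be shared by agents who value them differently.
If the resources form a divisible \emph{cake}, each of $n$ agents can be given a $1/n$ fraction of her total value.
For \emph{indivisible} goods the usual substitute is the \emph{maximin share} (MMS) of \citet{Budish11}, the value an agent secures by splitting the goods into $n$ bundles and keeping the worst one.
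This benchmark cannot always be met~\citep{KPW18}, so one looks for $\alpha$-MMS allocations, which give everybody an $\alpha$ fraction of it.

Let $\gamma_n$ be the best $\alpha$ that can be guaranteed to $n$ additive agents with indivisible goods.
The strongest bound known for all $n$ is $\gamma_n\ge 7/9$~\citep{HZ25}.
It was recently shown that $\gamma_n$ tends to $1$~\citep{FG26b,LLTWZ26}, although slowly: $1-\gamma_n$ is $O(\log\log n/\sqrt{\log n})$~\citep{FG26b} and $\Omega(1/\log n)$~\citep{FG26c}.

An estate or a partnership typically holds resources of both kinds.
\citet{BLLW21} studied the maximin share for such \emph{mixed goods}.
They showed that the worst-case ratio is the same as for indivisible goods, and that it improves when the cake is valuable.
To state their bound, measure the cake $C$ by
\[
\rho=\min_i\frac{u_i(C)}{n\cdot \MMS_i}\in[0,1].
\]
Their main theorem~\citep[Theorem~4.1]{BLLW21}, together with their reduction to indivisible goods, gives the ratio
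\begin{equation}\label{eq:old}
\max\left\{\gamma_n,\ \min\left\{1,\ \frac12+\frac{n}{2(n-1)}\,\rho\right\}\right\}.
\end{equation}
To our knowledge this is still the best guarantee for mixed goods, with all later progress entering through $\gamma_n$.
For $n\ge3$ it yields an exact MMS allocation only if $\rho\ge 1-1/n$, that is, only if the cake alone could pay the shares of all agents but one.
This leaves three questions.
\begin{enumerate}
\item How much cake is needed to guarantee an exact MMS allocation?
\item When can such an allocation be found efficiently?
\item What can be guaranteed with less cake?
\end{enumerate}

\subsection{Our Results}
We settle the first two questions up to lower-order terms, and improve the answer to the third.

In Section~\ref{sec:threshold}, we construct instances with $\rho\ge 1/3-O(n^{-1/3})$ that have no MMS allocation.
We also show that, for every constant below $1/3$, finding an MMS allocation is NP-hard under the promise that $\rho$ is at least that constant.

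In Section~\ref{sec:algorithms}, we prove our main theorem, which gives an $\alpha$-MMS allocation with
\[
\alpha=\min\left\{1,\ \frac34+\frac34\,\rho\right\}.
\]
Thus $\rho\ge1/3$ guarantees an exact MMS allocation, and the constant $1/3$ is optimal.
In particular, it is enough that the cake accounts for a third of each agent's total value.
The guarantee is individual: an agent's ratio depends only on her own value for the cake.
When $\rho\ge1/3$ the exact allocation is found in polynomial time.
Otherwise we lose a factor $1-\epsilon$ and take time polynomial in the input size and $1/\epsilon$; the algorithm of \citet{BLLW21} is polynomial for constant $\epsilon$.

For all $n\ge2$, our ratio is strictly larger than the cake-dependent term in~\eqref{eq:old} unless both equal $1$.
It exceeds $7/9$ as soon as $\rho>1/27$.
Without cake it equals $3/4$, so we do not improve the bounds on $\gamma_n$ itself.
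For large $n$, Section~\ref{sec:boost} adds the ratio $1-O(\log^2 n/(\rho n))$, as a short consequence of a theorem of \citet{FG26a}.
For every fixed $\rho>0$ and all large $n$, this exceeds $\gamma_n$.

\subsection{Further Related Work}
For indivisible goods, the ratio $2/3$ of \citet{KPW18} was raised to $3/4$ by \citet{GHSSY18}, and then further by \citet{GT21}, \citet{AGST23}, \citet{AG24}, \citet{HKSS25} and \citet{HZ25}.
It is also known that $\gamma_3\ge 11/12$~\citep{FN22} and $\gamma_4\ge4/5$~\citep{GHSSY18}; our ratio passes these values at $\rho=2/9$ and $\rho=1/15$.
Upper bounds on $\gamma_n$ are given by \citet{FST21}, \citet{EG26a} and \citet{FG26c}.
A different relaxation computes the share with $d>n$ bundles.
Here $d=n+O(\sqrt{n\log n})$ suffices~\citep{EG26b}, and so does $d=n+O(\log^2n)$~\citep{FG26a}.

The mixed goods model is due to \citet{BLLLL21}; see \citet{LLSW24} for a survey.
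In the model of subjective divisibility, agents may disagree about which goods can be cut~\citep{BLL23,BDLW26}.
Subsidies have been used to reach proportionality~\citep{WZZ23} and, for three agents, the maximin share~\citep{WXZ25}.
A subsidy is paid on top of a fixed benchmark, whereas a cake also raises the benchmark.
For this reason adding cake can make an instance less fair~\citep{BLLW21}, and bounds on subsidies do not directly answer our questions.

Our algorithm combines two existing designs.
The reduction rules and the initial bags are those of \citet{GT21}, and we analyze them through normalized values as \citet{AGST23} do.
Giving a bag to the agent who asks for the least cake, and treating a general cake by weighted proportionality, are ideas of \citet{BLLW21}.
What we add is a cap on the cake spent per agent, equal to the current average, and an analysis that converts this cake into a better ratio.
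The sources of our lower-bound construction are given in Section~\ref{sec:threshold}.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$.
An \emph{instance} has a set $N=[n]$ of agents, a set $M$ of $m$ indivisible goods, and a cake $C=[0,1]$.
Put $G=M\cup C$.
A \emph{bundle} consists of a subset of $M$ and a finite union of intervals of $C$.
Agent $i$ has a non-negative additive utility $u_i$, given on $C$ by an integrable density.
An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $G$ into bundles, where $A_i$ goes to agent $i$.
The cake is \emph{homogeneous} if every density is constant.

\begin{definition}[MMS]
For a set $X$ of resources, $\MMS_i(d,X)$ is the maximum of $\min_{j\in[d]}u_i(P_j)$ over all partitions $(P_1,\dots,P_d)$ of $X$ into bundles.
The \emph{maximin share} of agent $i$ is $\MMS_i=\MMS_i(n,G)$, and a partition attaining it is an \emph{MMS partition}.
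An allocation is \emph{$\alpha$-MMS} if $u_i(A_i)\ge\alpha\cdot\MMS_i$ for all $i$, and it is an (exact) \emph{MMS allocation} if this holds for $\alpha=1$.
\end{definition}

The share $\MMS_i$ depends only on $u_i(C)$ and on the multiset of values $u_i(g)$ for $g\in M$.
It satisfies $u_i(C)/n\le\MMS_i\le u_i(G)/n$.
Agents with $\MMS_i=0$ are satisfied by any bundle, and are left out of the minimum that defines $\rho$.

\paragraph{Input and Queries}
In computational statements, the numbers $u_i(g)$ and $u_i(C)$ are rational with total length $L$ bits.
The cake is accessed through Robertson--Webb queries of unit cost, which evaluate an interval or cut off an interval of a prescribed value.

\paragraph{Weighted Proportionality}
We use the following known result~\citep{CF20}.
For any $x_1,\dots,x_n\ge0$ with sum $1$, the cake has a partition $(C_1,\dots,C_n)$ with $u_i(C_i)\ge x_i\,u_i(C)$ for all $i$.
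If the $x_i$ are rational with common denominator $D$, one can find it in polynomial time with $O(n\log D)$ queries.

\section{The Cake Threshold for Exact MMS}\label{sec:threshold}
This section shows that less than one third in cake is not enough.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is an instance with $n$ agents and a homogeneous cake in which every agent $i$ has
\[
\MMS_i=1,\qquad u_i(G)=n,\qquad u_i(C)\ge n/3-O(n^{2/3}),
\]
and which has no MMS allocation.
\end{theorem}

We first describe the idea.
Most goods are worth slightly more than $2/3$, and the cake is just enough to bring each of them up to $1$.
The other $3h$ goods, the \emph{core}, are worth about $1/3$ each.
A core good does not fit beside a large good without waste, so $h$ agents must share the core in triples and receive no cake.
We therefore need a core that every agent can split into acceptable triples, but that no $h$ of the $n$ agents can share, where $h$ is much smaller than $n$.

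Small perturbations of a common valuation with few perfect partitions go back to \citet{KPW18}.
Padding a small instance that no $h$ out of many agents can share is the approach of \citet{EG26a}; \citet{FG26a} call this property \emph{agent redundancy}.
The additional requirement here is that all bundles of the core be triples, since this is what produces the constant $1/3$.

\subsection{Padding a Core with Cake}
Let $1\le h<n$, let $H$ be a set of $3h$ goods, and let $\varphi_1,\dots,\varphi_n\colon H\to\Z$ satisfy $\varphi_i(H)=0$.
(Functions on goods are extended to sets by summation.)
Put $\lambda=1/(3n)$ and choose a rational $\eta>0$ with $\eta\sum_{g\in H}\max_i|\varphi_i(g)|<\lambda$.
The \emph{padded instance} consists of
\begin{itemize}
\item the core goods $g\in H$, with $u_i(g)=1/3+\eta\varphi_i(g)$;
\item $n-h$ \emph{large} goods, each worth $2/3+\lambda$ to all agents;
\item a homogeneous cake worth $(n-h)(1/3-\lambda)$ to all agents.
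\end{itemize}
Thus $u_i(G)=n$ and $u_i(C)\ge(n-h-1)/3$.

\begin{lemma}\label{lem:pad}
The padded instance has an allocation that gives every agent at least $1$ if and only if $H$ can be partitioned into triples that are assigned to $h$ distinct agents, so that $\varphi_i(T)\ge0$ whenever $T$ is assigned to $i$.
\end{lemma}
\begin{proof}
Given such triples, give each of the other $n-h$ agents a large good and an equal part of the cake.

Conversely, suppose that $u_i(A_i)\ge1$ for all $i$.
Let $\bar u$ value each core good at $1/3$ and agree with the agents on everything else.
Then $\bar u(G)=n$ and $\bar u(A_j)\ge1-\eta\sum_{g\in A_j\cap H}|\varphi_j(g)|$ for all $j$.
Summing over $j\ne i$ gives $\bar u(A_i)<1+\lambda$.
Hence no bundle contains two large goods, a large good and a core good, or four core goods.
So $n-h$ agents hold one large good each and no other indivisible good.
Each of them needs cake worth $1/3-\lambda$, which exhausts the cake.
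The other $h$ agents hold exactly three core goods each, and each such triple $T$ satisfies $1\le u_i(T)=1+\eta\varphi_i(T)$ for its owner $i$.
\end{proof}

\subsection{A Core of Triples with Many Types}

\begin{lemma}\label{lem:core}
Let $k,s\ge1$ and $h=s+k(2k+1)$.
There are a set $H$ of $3h$ goods and functions $\varphi_1,\dots,\varphi_k\colon H\to\Z$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For each $\sigma\in[k]$, some partition of $H$ into triples has $\varphi_\sigma(T)=0$ for all its triples $T$.
\item Suppose that $H$ is partitioned into triples, each of which has $\max_{\sigma'}\varphi_{\sigma'}(T)\ge0$.
Then there is a $\sigma\in[k]$ such that $s$ of these triples satisfy $\varphi_{\sigma'}(T)<0$ for all $\sigma'\ne\sigma$.
\end{enumerate}
\end{lemma}

In the construction, type $\sigma$ accepts three-term arithmetic progressions of difference $\sigma$, and strict convexity makes it reject all other differences.
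This use of convexity is in the spirit of Behrend-type constructions, such as the one for rainbow matchings by \citet{PSZ22}.
A selector forces all progressions to have the same difference.
It is modelled on the two-state rings in the classical reduction to three-dimensional matching~\citep{GJ79}.

\begin{proof}
Each good gets a label in $\Z^3\times\Z\times\Z^k$.
A triple is \emph{balanced} if its labels sum to zero.

\emph{The goods.}
There are $3s+2k$ \emph{ordinary} goods.
The second and third blocks of their labels are zero, and the first blocks are
\[
a_x\colon(1,0,x)\ \ (1\le x\le s+k),\qquad
b_y\colon(0,1,y)\ \ (1-k\le y\le s),\qquad
d_z\colon(-1,-1,-2z)\ \ (1\le z\le s).
\]
For $\sigma\in[k]$, the triples
\[
T_{\sigma,z}=\{a_{z+\sigma},\,b_{z-\sigma},\,d_z\},\qquad z\in[s],
\]
are disjoint and balanced.
They miss $2k$ ordinary goods, which we list as $r_{\sigma,1},\dots,r_{\sigma,2k}$.
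Let $S_{\sigma,j}\in\Z^3$ be the sum of the first blocks of $r_{\sigma,1},\dots,r_{\sigma,j}$, with $S_{\sigma,0}=0$.
The vector $S=S_{\sigma,2k}$ is the sum of the first blocks of all ordinary goods, so it does not depend on $\sigma$.
Writing $\mathbf e_\sigma$ for the unit vectors of $\Z^k$, we add
\begin{itemize}
\item \emph{links} $p_{\sigma,j}$ with label $(S_{\sigma,j},\,-j,\,\mathbf e_\sigma)$ and $q_{\sigma,j}$ with label $(-S_{\sigma,j},\,j-1,\,-\mathbf e_\sigma)$, for $\sigma\in[k]$ and $0\le j\le2k$;
\item $(k-1)(2k+1)$ \emph{spares}, each with label $(0,1,0)$;
\item one \emph{key}, with label $(-S,\,2k+1,\,0)$.
\end{itemize}
This makes $3s+3k(2k+1)=3h$ goods.
For each $\sigma$, the following balanced triples form a partition $\Pi_\sigma$ of $H$:
\begin{gather*}
T_{\sigma,z}\ \ (z\in[s]),\qquad
\{p_{\sigma,j-1},q_{\sigma,j},r_{\sigma,j}\}\ \ (j\in[2k]),\qquad
\{p_{\sigma,2k},q_{\sigma,0},\text{key}\},\\
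\{p_{\sigma',j},q_{\sigma',j},\text{a spare}\}\ \ (\sigma'\ne\sigma,\ 0\le j\le2k).
\end{gather*}

\emph{Every partition into balanced triples is some $\Pi_\sigma$, up to permuting the spares.}
By the third block, a balanced triple containing a link consists of $p_{\sigma,j}$ and $q_{\sigma,l}$, for the same $\sigma$, and one good that is not a link.
By the second block, $l=j+1$ if that good is ordinary, $l=j$ if it is a spare, and $(j,l)=(2k,0)$ if it is the key.
Again by the second block, a balanced triple without links has only ordinary goods.

So the key lies with $p_{\sigma,2k}$ and $q_{\sigma,0}$ for some $\sigma$.
Then $p_{\sigma,0}$ must lie with $q_{\sigma,1}$, and inductively $p_{\sigma,j-1}$ lies with $q_{\sigma,j}$ for all $j\in[2k]$.
The third good of this triple is ordinary and has first block $S_{\sigma,j}-S_{\sigma,j-1}$.
Ordinary goods have distinct labels, so it is $r_{\sigma,j}$.
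For $\sigma'\ne\sigma$, each $p_{\sigma',j}$ lies with $q_{\sigma',\pi(j)}$, where $\pi$ is a permutation with $\pi(j)\ge j$ for all $j$.
Hence $\pi$ is the identity, and these triples contain spares.
The goods that remain are those of $T_{\sigma,1},\dots,T_{\sigma,s}$.
A balanced triple of them has the form $\{a_{x+\sigma},b_{y-\sigma},d_z\}$ with $x,y,z\in[s]$ and $x+y=2z$.
For $z=1$ this forces $x=y=1$, and by induction on $z$ we get $x=y=z$ throughout.

\emph{The functions.}
Choose an integer linear form that vanishes on none of the finitely many nonzero label sums of triples.
Let $\omega(g)$ be its value on the label of $g$.
Then $\omega(H)=0$, and a triple $T$ is balanced exactly when $\omega(T)=0$.
Define
\[
\psi_\sigma(a_x)=-(x-\sigma)^2,\qquad \psi_\sigma(b_y)=-(y+\sigma)^2,\qquad \psi_\sigma(d_z)=2z^2,
\]
put $\psi_\sigma(p_{\sigma,j-1})=-\psi_\sigma(r_{\sigma,j})$ for $j\in[2k]$, and let $\psi_\sigma$ be zero on all other goods.
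Then
\begin{equation}\label{eq:convex}
\psi_{\sigma'}(T_{\sigma,z})=-(z+\sigma-\sigma')^2-(z-\sigma+\sigma')^2+2z^2=-2(\sigma-\sigma')^2.
\end{equation}
Let $\varphi_\sigma=\Lambda\omega+\psi_\sigma$, where $\Lambda$ is an integer larger than $3\max_{\sigma,g}|\psi_\sigma(g)|$.

Both $\omega$ and $\psi_\sigma$ sum to zero on every triple of $\Pi_\sigma$, which proves (1).
In a partition as in (2), every triple has $\omega(T)\ge0$ by the choice of $\Lambda$.
Since $\omega(H)=0$, all triples are balanced.
The partition therefore contains $T_{\sigma,1},\dots,T_{\sigma,s}$ for some $\sigma$, and (2) follows from~\eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:core} with $k=\lceil n^{1/3}\rceil$ and $s=\lceil n/k\rceil+1$.
Then $h=O(n^{2/3})$, so $h<n$ for large $n$.
Give each agent one of the $k$ functions, with no function used more than $s-1$ times, and form the padded instance.
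By (1), every agent can split the resources into $n$ bundles worth exactly $1$, so her maximin share is $1$.
By Lemma~\ref{lem:pad} and (2), an MMS allocation would need $s$ agents with the same function.
\end{proof}

\subsection{Hardness Below One Third}

\begin{theorem}\label{thm:hard}
Fix a rational $\rho_0\in[0,1/3)$.
Finding an MMS allocation is NP-hard, even for identical agents and under the promise that $\rho\ge\rho_0$.
\end{theorem}
\begin{proof}
In the NP-complete problem \textsc{3-Partition}~\citep{GJ79}, we are given $3h$ positive integers $v_g$ with sum $hV$, and must decide whether they can be split into triples of sum $V$.
Let $n=\lceil(h+1)/(1-3\rho_0)\rceil$, give all agents the function $\varphi(g)=3v_g-V$, and form the padded instance.
It has $\MMS_i\le1$ and $u_i(C)\ge(n-h-1)/3\ge\rho_0n$, so the promise holds.
An MMS allocation exists because the agents are identical.
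By Lemma~\ref{lem:pad} and $\varphi(H)=0$, it gives every agent at least $1$ if and only if the required triples exist.
\end{proof}

\section{Algorithms for Exact and Approximate MMS Allocations}\label{sec:algorithms}
We now turn to the main result.

\begin{theorem}\label{thm:main}
Every mixed goods instance has an allocation in which each agent $i$ receives at least
\[
t_i\coloneqq\min\left\{\MMS_i,\ \frac34\left(\MMS_i+\frac{u_i(C)}{n}\right)\right\}.
\]
Moreover, for every $\epsilon\in(0,1)$, one can compute in time polynomial in $n$, $m$, $L$ and $1/\epsilon$ an allocation in which
\begin{enumerate}
\item every agent $i$ receives at least $(1-\epsilon)t_i$, and
\item every agent $i$ with $u_i(C)\ge\frac n3\MMS_i$ receives at least $\MMS_i$.
\end{enumerate}
\end{theorem}

Taking $\epsilon=1/2$ gives the following consequence, which replaces the factor $n-1$ of \citet[Corollary~4.2]{BLLW21} by $n/3$.

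\begin{corollary}\label{cor:exact}
If $u_i(C)\ge\frac n3\MMS_i$ for all $i$, then an MMS allocation exists and can be found in polynomial time.
This applies in particular if $u_i(C)\ge\frac13u_i(G)$ for all $i$.
\end{corollary}

By Theorem~\ref{thm:lower}, neither condition remains sufficient if $1/3$ is replaced by a smaller constant.
The proof of Theorem~\ref{thm:main} has three steps.
\begin{description}
\item[Section~\ref{sec:homo}:] For ordered instances with a homogeneous cake, we give an algorithm that takes a target for each agent and meets every target that is at most $t_i$.
\item[Section~\ref{sec:hetero}:] We reduce general instances to this case.
\item[Section~\ref{sec:comp}:] We find suitable targets without knowing the maximin shares.
\end{description}
Section~\ref{sec:boost} then improves the ratio for large $n$.

\subsection{Ordered Instances with a Homogeneous Cake}\label{sec:homo}
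Assume that the cake is homogeneous, so that a piece of length $x$ is worth $xc_i$ to agent $i$, where $c_i=u_i(C)$.
Assume also that the instance is \emph{ordered}: one ordering of $M$ is non-increasing in value for all agents.
By adding worthless goods, we may take $m\ge3n$.

\subsubsection{The Algorithm}
Each agent $i$ has a \emph{target} $\tau_i\ge0$.
The algorithm maintains the set $N'$ of unserved agents and the length $\ell$ of the remaining cake.
The \emph{claim} of agent $i$ on a set $S\subseteq M$ is the cake she needs in addition to $S$:
\[
x_i(S)=\min\{x\ge0: u_i(S)+xc_i\ge\tau_i\},
\]
or $\infty$ if there is no such $x$.
We call $S$ \emph{affordable} if $\min_{i\in N'}x_i(S)\le\ell/|N'|$.
To \emph{serve} an affordable set $S$ is to give it, with a piece of length $x_i(S)$, to an agent $i\in N'$ whose claim is smallest.
That agent, the set and the piece are then removed.

\begin{algorithm}[t]
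\caption{Bag filling with an average cake budget}
\label{alg:main}
\DontPrintSemicolon
\KwIn{An ordered instance with a homogeneous cake and $m\ge3n$; targets $\tau_1,\dots,\tau_n$.}
$N'\leftarrow N$, $\ell\leftarrow1$\;
\BlankLine
\tcp{Phase 1: reductions.}
\While{$N'\ne\emptyset$}{
  Let $k=|N'|$, and let $g_1,g_2,\dots$ be the remaining goods, best first.\;
  $S_1\leftarrow\{g_1\}$, $S_2\leftarrow\{g_{2k-1},g_{2k},g_{2k+1}\}$, $S_3\leftarrow\{g_1,g_{2k+1}\}$\;
  \lIf{$S_1$ is affordable}{serve $S_1$}
  \lElseIf{$u_i(S_2)\ge\tau_i$ for some $i\in N'$}{serve $S_2$}
  \lElseIf{$u_i(S_3)\ge\tau_i$ for some $i\in N'$}{serve $S_3$}
  \lElse{leave the loop}
}
\BlankLine
\tcp{Phase 2: bag filling (skipped if all agents are served).}
Open the bags $B_j=\{g_j,g_{2k+1-j}\}$ for $j\in[k]$, and call $g_{2k+1},g_{2k+2},\dots$ \emph{fillers}.\;
\While{$N'\ne\emptyset$}{
  \lIf{some open bag is affordable}{serve it and close it}
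  \lElseIf{some filler is unused}{add it to an open bag}
  \lElse{\Return failure and the set $N'$}
}
Give whatever is left to any agent, and \Return the allocation.\;
\end{algorithm}

The procedure is shown in Algorithm~\ref{alg:main}.
Note that $S_2$ and $S_3$ are always served without cake.
Each step of Phase~1 removes at most three goods, so at least $3k\ge2k+1$ goods remain and the sets $S_1,S_2,S_3$ are well defined.
Every served agent reaches her target, and the algorithm clearly runs in polynomial time.

\subsubsection{The Analysis}

\begin{proposition}\label{prop:served}
If $\tau_i\le t_i$, then Algorithm~\ref{alg:main} serves agent $i$, whatever the other targets are.
\end{proposition}

If $\MMS_i=0$, then $\tau_i=0$ and $S_1$ is affordable as long as $i\in N'$, so $i$ is served in Phase~1.
Otherwise, scale her utility so that $\MMS_i=1$, and write $u=u_i$ and $c=c_i$.
Suppose for a contradiction that she is never served.
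Put
\[
\bar\rho=\min\left\{\frac13,\frac cn\right\},\qquad
\delta=\frac{1-3\bar\rho}{12}\in\left[0,\frac1{12}\right],\qquad
\alpha=1-3\delta,\qquad
\beta=\frac23+\delta.
\]
Then $\tau_i\le t_i=\alpha$, and we have the identities $\beta=\alpha-\bar\rho$ and $\alpha/3=1-\beta$.

No agent takes more than the average amount $\ell/|N'|$ of cake.
This average therefore never decreases, and $c\,\ell/|N'|\ge c/n\ge\bar\rho$ at all times.
We use two facts repeatedly.
\begin{enumerate}[label=(F\arabic*)]
\item If $S$ is not affordable, then $u(S)+c\,\ell/|N'|<\alpha$, and so $u(S)<\beta$.
\item If $S$ is served with a piece of length $x>0$, then $u(S)+cx\le\alpha$.
\end{enumerate}
The first holds because $x_i(S)>\ell/|N'|$, and the second because $0<x\le x_i(S)$.

\paragraph{Phase 1: Reductions}
The first rule spends cake, so the usual argument for indivisible goods needs an extension.

\begin{lemma}\label{lem:phase1}
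Throughout Phase~1, the remaining goods and cake can be partitioned into $|N'|$ bundles, each worth at least $1$ to agent $i$.
\end{lemma}
\begin{proof}
This is true initially.
Take such a partition into $k$ bundles, and consider a step that serves another agent, so that $k\ge2$.

\emph{$S_1$ is served without cake.}
Dissolve the bundle that contains $g_1$, and add the rest of it to another bundle.

\emph{$S_1$ is served with a piece of length $x>0$.}
Some bundle holds cake of length at least $\ell/k\ge x$.
As the cake is homogeneous, we may assume that the piece comes from this bundle.
So everything that is removed lies in the union of two bundles.
By (F2), it is worth at most $1$.
What remains of this union is worth at least $1$ and replaces the two bundles.

\emph{$S_2$ is served.}
Some bundle $P$ contains three of $g_1,\dots,g_{2k+1}$.
Each of these three that is outside $S_2$ is at least as valuable as every good of $S_2$.
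We can therefore move the goods of $S_2\setminus P$ into $P$ by exchanges that lower the value of no other bundle.
Then dissolve $P$.

\emph{$S_3$ is served.}
The first two rules did not apply.
Hence $u(g_1)<\beta$ by (F1), and $u(g_{2k+1})\le u(S_2)/3<\alpha/3=1-\beta$.
So $S_3$ is worth less than $1$.
It lies in the union of two bundles, which we merge as above.
\end{proof}

\paragraph{Phase 2: Bag Filling}
From now on, $k$ and $g_1,g_2,\dots$ refer to the start of Phase~2, and $\ell_0$ is the length of the cake at that time.
Let $f=u(g_{2k+1})$, which bounds the value of every filler.
Since none of the three rules applies,
\begin{equation}\label{eq:irred}
u(g_1)<\beta,\qquad f<1-\beta,\qquad u(g_1)+f<\alpha.
\end{equation}

Take a partition from Lemma~\ref{lem:phase1}.
Divide the value of each indivisible good by the value of the bundle that contains it, and sort the resulting \emph{weights} as $w_1\ge w_2\ge\cdots$.
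They have three properties.
\begin{enumerate}[label=(W\arabic*)]
\item $w_j\le u(g_j)$ for all $j$.
\item The indices can be packed into $k$ \emph{bins}, each of total weight at most $1$.
\item $\sum_jw_j+c\,\ell_0\ge k$.
\end{enumerate}
Property (W1) holds because lowering the entries of a list lowers all its order statistics.
For (W2) and (W3), note that in each bundle the weights and the rescaled value of the cake add up to exactly $1$, and that rescaling does not raise the value of the cake.

We regard $w_j$ as the weight of $g_j$.
Let $W_j=w_j+w_{2k+1-j}$ be the initial weight of bag $j$, and put
\[
E=\sum_{j\in[k]}(W_j-1)^+,\qquad U=\sum_{j\in[k]}(1-W_j)^+.
\]
The danger comes from the excess $E$ of the bags that start out too heavy.
The next lemma shows that it is outweighed by the room $U$ in the other bags.

\begin{lemma}\label{lem:excess}
If $E>0$, then
\begin{enumerate}[label=(\alph*)]
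\item $w_1>2/3$ and $\delta>0$;
\item $W_j>1/2$ for all $j\in[k]$;
\item $E\le4\delta(U-E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that every $j\in[k]$ with $W_j>1$ satisfies
\begin{equation}\label{eq:window}
\frac13-\delta<1-w_j<w_{2k+1-j}\le\frac13.
\end{equation}
The first inequality follows from $w_j\le u(g_1)<\beta$, and the second is $W_j>1$.
Suppose that the third fails, and consider the indices $1,\dots,2k+1-j$ in the packing (W2).
Since $W_j>1$, none of the first $j$ shares a bin with another of these indices.
Each of the other $k-j$ bins holds at most two of them.
This accounts for at most $2k-j$ indices, a contradiction.

Fix $t$ with $W_t>1$.
By~\eqref{eq:window}, $w_1\ge w_t>2/3$ and $\delta>0$, which is (a).
For $j\le t$ we have $W_j\ge w_t>2/3$.
For $t<j\le k$ we have $W_j\ge2w_{2k+1-t}>2(1/3-\delta)\ge1/2$.
This proves (b).

For (c), let $\nu(\theta)$ be the number of $j\in[k]$ with $1-w_j<\theta<w_{2k+1-j}$.
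By~\eqref{eq:window},
\[
E=\int_{1/3-\delta}^{1/3}\nu(\theta)\,d\theta,
\]
so it suffices to show that $\nu(\theta)\le4(U-E)$ for $\theta<1/3$.
Among the indices $1,\dots,2k$, let $p$ have weight above $1-\theta$ and let $q$ have weight at most $\theta$.
An index $j$ counted by $\nu(\theta)$ satisfies $j\le p$ and $2k+1-j\le2k-q$.
Hence $\nu(\theta)\le(p-q)^+$.

Now keep only the indices $1,\dots,2k$ in the packing (W2).
The total unused capacity is $k-\sum_jW_j=U-E$.
The $p$ indices of weight above $1-\theta>2/3$ lie in different bins, and can share a bin only with indices of weight below $\theta$.
So at least $(p-q)^+$ of them are alone.
Each of these leaves unused capacity larger than $1-\beta\ge1/4$.
Thus $(p-q)^+\le4(U-E)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:served}]
Since agent $i$ is never served, the algorithm fails.
At that moment all fillers are in bags, there are $|N'|\ge1$ open bags, and none of them is affordable.
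Attach to each closed bag the piece it was served with, and to each open bag a piece of length $\ell/|N'|$.
Let $y_j$ be the total weight of the goods in bag $j$ plus the value, to agent $i$, of its piece.
All goods and all cake of Phase~2 are accounted for, so (W3) gives
\begin{equation}\label{eq:total}
\sum_{j\in[k]}y_j\ge k.
\end{equation}
We bound $y_j$, using (W1) to compare weights with values.
\begin{itemize}
\item If bag $j$ is open, then $y_j<\alpha$ by (F1).
\item If it was served with cake, then $y_j\le\alpha$ by (F2).
\item If it was served with no cake and no filler, then $y_j=W_j$.
\item If it was served with no cake but with a filler, then it was not affordable when its last filler was added. So $y_j<\beta+f$ by (F1).
\end{itemize}
In all cases, $y_j\le\max\{W_j,\alpha,\beta+f\}$.

Suppose first that $E=0$.
Then $y_j\le1$ for all $j$ by~\eqref{eq:irred}, with strict inequality for an open bag.
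This contradicts~\eqref{eq:total}.

Suppose now that $E>0$.
By~\eqref{eq:irred} and Lemma~\ref{lem:excess}(a), $f<\alpha-2/3$, and so $\beta+f<\alpha+\delta=1-2\delta$.
Hence $y_j\le\max\{W_j,1-2\delta\}$ for all $j$.
If $W_j>1$, this gives $1-y_j\ge-(W_j-1)$.
If $W_j\le1$, it gives
\[
1-y_j\ge\min\{1-W_j,\,2\delta\}\ge4\delta(1-W_j),
\]
because $4\delta\le1$ and $1-W_j<1/2$ by Lemma~\ref{lem:excess}(b).
Summing over $j$ and applying Lemma~\ref{lem:excess}(c),
\[
k-\sum_{j\in[k]}y_j\ \ge\ 4\delta U-E\ \ge\ 4\delta E\ >\ 0.
\]
This again contradicts~\eqref{eq:total}.
\end{proof}

\subsection{General Instances}\label{sec:hetero}
We combine the ordering reduction of \citet{BL16} with the cake reduction of \citet{BLLW21}.
Given any instance, define an auxiliary instance with goods $1,\dots,m$.
In it, agent $i$ values good $j$ at the $j$th largest of her original values, and the cake is homogeneous and worth $u_i(C)$ to her.
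The auxiliary instance is ordered and has the same maximin shares.

\begin{lemma}\label{lem:transfer}
Every allocation of the auxiliary instance can be turned into an allocation of the original instance in which no agent is worse off.
\end{lemma}
\begin{proof}
For $j=1,\dots,m$, let the owner of auxiliary good $j$ pick her favorite remaining original good.
Only $j-1$ goods are gone, so her pick is worth at least her $j$th largest value.
If agent $i$ holds auxiliary cake of length $x_i$, weighted proportionality gives her a real piece worth at least $x_i\,u_i(C)$.
\end{proof}

Run Algorithm~\ref{alg:main} on the auxiliary instance with $\tau_i=t_i$ for all $i$.
Proposition~\ref{prop:served} and Lemma~\ref{lem:transfer} then prove the existence statement of Theorem~\ref{thm:main}.

\subsection{Computation}\label{sec:comp}
It remains to choose the targets efficiently.
We work in the auxiliary instance, and assume without loss of generality that $1/\epsilon$ is an integer.
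Let $Q$ be the product of $n!$ and the denominators of all input numbers; it has polynomially many bits.

\subsubsection{Exact Shares When the Cake Is Large}

\begin{lemma}\label{lem:exactshare}
Each $\MMS_i$ is an integer multiple of $1/Q$, and $\mu_i\coloneqq\min\{\MMS_i,\,3c_i/n\}$ can be computed in polynomial time.
Moreover, $\mu_i\le t_i$.
\end{lemma}
\begin{proof}
If $c_i=0$, then $\MMS_i$ is a sum of values of goods.
If $c_i>0$, consider the bundles of an MMS partition that contain cake of positive length, and let there be $r\in[n]$ of them.
Each is worth exactly $\MMS_i$, since otherwise we could spread a little of its cake over the other bundles and raise the minimum.
So $r\cdot\MMS_i$ equals $c_i$ plus a sum of values of goods.
In both cases $Q\cdot\MMS_i$ is an integer.

Since $\mu_i\le\MMS_i$ and $\mu_i/3\le c_i/n$, we have $\frac34(\MMS_i+c_i/n)\ge\mu_i$, and hence $\mu_i\le t_i$.

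To compute $\mu_i$, take $\mu\in[0,3c_i/n]$ and run Algorithm~\ref{alg:main} on $n$ copies of agent $i$, all with target $\mu$.
If $\mu\le\mu_i$, the run succeeds by Proposition~\ref{prop:served}.
If it succeeds, its output shows that $\mu\le\MMS_i$, and so $\mu\le\mu_i$.
As $\mu_i$ is a multiple of $1/Q$, binary search finds it exactly.
\end{proof}

\subsubsection{Finding the Targets}
We lower an agent's target only when she is left unserved.
Revising upper estimates of the shares after a failure is a familiar device; see \citet{GT21} and \citet{HZ25}.

An agent has $\MMS_i=0$ exactly when $c_i=0$ and she values fewer than $n$ goods positively.
Set $\tau_i=0$ for such agents and $\tau_i=u_i(G)/n$ for all others.
Run Algorithm~\ref{alg:main}.
If it fails, choose an unserved agent $i$, set
\[
\tau_i\leftarrow\max\{\mu_i,\ (1-\epsilon)\tau_i\},
\]
and run it again from the start.

By Proposition~\ref{prop:served}, a target is changed only when $\tau_i>t_i$.
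So $\tau_i\ge\max\{\mu_i,(1-\epsilon)t_i\}$ holds at all times.
A successful run therefore satisfies both claims of Theorem~\ref{thm:main}, because $\mu_i=\MMS_i$ when $c_i\ge\frac n3\MMS_i$.

\subsubsection{Running Time}
An update either multiplies $\tau_i$ by $1-\epsilon$ or sets it to $\mu_i\le t_i$, after which it never changes.
If $\MMS_i>0$, then $t_i\ge3/(4Q)$.
Hence $\tau_i$ is updated $O(\epsilon^{-1}\log(2Q\,u_i(G)))$ times, and its bit length stays polynomial.
Each positive claim has the form $(\tau_i-u_i(S))/c_i$, so the final lengths of the pieces have a common denominator with polynomially many bits.
Lemma~\ref{lem:transfer} can thus be carried out in polynomial time, with a single weighted proportional division.
This completes the proof of Theorem~\ref{thm:main}.

\subsection{A Better Ratio for Many Agents}\label{sec:boost}
The ratio $\gamma_n$ remains available for mixed goods~\citep[Theorem~3.2]{BLLW21}.
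For large $n$, a little cake allows much more.
We use the following result, from a recent preprint; nothing else in this paper depends on it.

\begin{theorem}[\citealp{FG26a}]\label{thm:FG}
For $n'$ agents with additive utilities over a set $M'$ of indivisible goods, there is a $d=n'+O(\log^2n')$ such that some allocation gives every agent $i$ at least $\MMS_i(d,M')$.
\end{theorem}

\begin{theorem}\label{thm:boost}
For $n\ge2$ there is a positive integer $R=O(\log^2n)$, depending only on $n$, such that every mixed goods instance with $n$ agents has an $\alpha$-MMS allocation with
\[
\alpha=\max\left\{\gamma_n,\ \ \min\left\{1,\frac34(1+\rho)\right\},\ \ \frac{\rho n}{\rho n+R}\right\}.
\]
\end{theorem}
\begin{proof}
Only the last term needs proof.
By Lemma~\ref{lem:transfer}, we may assume that the cake is homogeneous.
Choose $R\le n$ with $R=O(\log^2n)$ such that either $R=n$ or Theorem~\ref{thm:FG} for $n'=n-R$ has $d\le n$.
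Put $\kappa=\rho n$ and $\xi=\kappa/(\kappa+R)$.
Give $R$ of the agents a piece of length $1/(\kappa+R)$ each, which is worth at least $\xi\cdot\MMS_i$ to its owner $i$.
Cake of length $\xi$ remains.

Each remaining agent $i$ takes her MMS partition and shrinks the cake in every bundle by the factor $\xi$.
This partitions the remaining resources into $n$ bundles worth at least $\xi\cdot\MMS_i$ each.
As in \citet{BLLW21}, cut the remaining cake at all points used by these partitions and declare the parts indivisible.
The resulting set $M'$ of goods satisfies $\MMS_i(d,M')\ge\MMS_i(n,M')\ge\xi\cdot\MMS_i$.
Now apply Theorem~\ref{thm:FG}.
\end{proof}

Since $\gamma_n\le1-\Omega(1/\log n)$~\citep{FG26c}, the last term exceeds $\gamma_n$ once every agent values the cake at a large enough multiple of $\log^3n$ times her share.
For fixed $0<\rho<1/3$ and large $n$, the worst-case loss is therefore $O(\log^2n/n)$, and by Theorem~\ref{thm:lower} it is not zero.

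\section{Conclusion and Future Work}
The least $\rho$ that guarantees an exact MMS allocation lies between $1/3-O(n^{-1/3})$ and $1/3$, and finding such an allocation becomes tractable at the same constant.
Below the threshold, each agent can still be given three quarters of the sum of her maximin share and her proportional share of the cake.

Several questions remain.
We do not know the order of the gap between the threshold and $1/3$, or the exact threshold for small $n\ge3$.
Our linear guarantee cannot reach $1$ any earlier for all $n$, but its starting value $3/4$ is not optimal.
It would be interesting to prove a guarantee that starts at $7/9$ and still increases to $1$ at $\rho=1/3$.
Finally, one may ask for the true order of the loss when $\rho<1/3$ is fixed and $n$ grows.

\end{document}
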